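\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{anysize,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathscr{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\pp}{\mathbf{p}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
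\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\coh}{coh}

\begin{document}

\title[Cluster tilting subcategories in Calabi-Yau categories]{Cluster tilting subcategories in Calabi-Yau categories with bounded $t$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we prove that an algebraic $d$-Calabi-Yau triangulated category has $d$-cluster tilting subcategories whenever it has a bounded $t$-structure whose heart is a length category with countably many simple objects, all spherical. For $d=2$ the condition that the simple objects be spherical is also necessary, and the cluster tilting subcategories form a cluster structure. The key step is that the Iyama-Yoshino reduction at a spherical object is equivalent to the category itself. We also characterize the algebraic 2-Calabi-Yau categories which have a countable cluster tilting subcategory. As applications, we obtain cluster tilting subcategories in the derived categories of preprojective algebras and Ginzburg algebras of quivers without loops, of Calabi-Yau completions, and of sheaves supported on smooth rational curves in K3 surfaces.
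\end{abstract}

\maketitle

\section{Introduction}

Cluster tilting subcategories \cite{BMRRT,I,IY,KR} are the basic objects of higher Auslander-Reiten theory and of the additive categorification of cluster algebras. In a 2-Calabi-Yau category they are the subcategories $\TT$ for which $(\TT,\TT)$ is a cotorsion pair. Much of the structure theory of Calabi-Yau categories, including the classification of cotorsion pairs, starts from the assumption that one exists. This assumption is generally regarded as restrictive (cf.\ \cite{BIRS}), and it is a basic problem to decide which categories satisfy it.

Zhou and Zhu \cite{ZZ1} showed that an indecomposable 2-Calabi-Yau category with a cluster tilting \emph{object} has only trivial $t$-structures. On the other hand, many Calabi-Yau categories of representation theory and geometry come with a bounded $t$-structure. So for them one has to look for cluster tilting subcategories with infinitely many indecomposable objects.

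Such subcategories have been studied in several families of categories:
\begin{enumerate}
\item Holm and J{\o}rgensen \cite{HJ1,HJ2} described them in the category generated by one $d$-spherical object, by means of the infinity-gon. For $d=2$, Ng \cite{Ng} found all torsion pairs.
\item Liu and Paquette \cite{LP} described them in the cluster category of type $A_\infty^\infty$. Chang, Zhou and Zhu \cite{CZZ} classified its cotorsion pairs, and showed that the non-zero hearts of its $t$-structures are $\md\kk$ and $\md(\kk\times\kk)$.
\item Gratz, Holm and J{\o}rgensen \cite{GHJ} treated the discrete cluster categories of Igusa and Todorov.
\item \v{S}\v{t}ov\'{\i}\v{c}ek and van Roosmalen \cite{SR} treated the 2-Calabi-Yau categories with a directed cluster tilting subcategory. In the countable case they found a locally bounded one.
\end{enumerate}

These works rely on a model by arcs or on a hereditary category. Neither is available for the bounded derived category $D^b(\fl\Pi)$ of finite length modules over a completed preprojective algebra of non-Dynkin type. Buan, Iyama, Reiten and Scott \cite{BIRS} obtained weak cluster tilting subcategories of the abelian category $\fl\Pi$, but $D^b(\fl\Pi)$ was expected to have no cluster tilting subcategory. This is stated, without proof, in \cite[Section~4]{ZZ1}.

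In this paper, we show that the opposite is true, in every Calabi-Yau dimension $d\geq2$. Let $\CC$ be an algebraic $d$-Calabi-Yau category with a bounded $t$-structure whose heart is a length category with countably many simple objects. Our main result (Theorem~\ref{main}) implies that \emph{if the simple objects are spherical, then $\CC$ has $d$-cluster tilting subcategories}, in fact at least continuum many. This covers $D^b(\fl\Pi)$, and the 3-Calabi-Yau category of every quiver with potential without loops, Jacobi-finite or not. For $d=2$ the converse holds as well, and the cluster tilting subcategories form a cluster structure (Theorem~\ref{thm:two}). For $d=2$ we also give a necessary and sufficient condition for the existence of a countable cluster tilting subcategory which involves no $t$-structure (Theorem~\ref{thm:cri}). For $d\geq 3$ we give only a sufficient condition.

The main tool is a truncated version of the twist of Seidel and Thomas \cite{ST}. It identifies the Iyama-Yoshino reduction of $\CC$ at a spherical object with $\CC$ itself (Theorem~\ref{thm:eq}). Hence the reduction can be repeated indefinitely, and every infinite word in spherical objects produces a $d$-rigid subcategory. We determine when this subcategory is $d$-cluster tilting, and use the $t$-structure to find suitable words. The idea of attaching rigid objects to words comes from \cite{BIRS}, where the words are reduced; see \cite{CC} for related constructions with braid words.

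The paper is organized as follows. Section 2 collects the facts we need on cluster tilting subcategories and Iyama-Yoshino reduction. In Section 3, we study truncated twists. The main result is proved in Section 4. Section 5 treats the 2-Calabi-Yau case, and Section 6 contains the applications.

\subsection*{Conventions} We fix an algebraically closed field $\kk$ and an integer $d\geq 2$, and write $D=\Hom_\kk(-,\kk)$. We denote by $\CC$ an essentially small, Hom-finite, Krull-Schmidt, algebraic triangulated $\kk$-category which is $d$-Calabi-Yau, i.e.\ there is a bifunctorial isomorphism $\Hom(X,Y)\cong D\Hom(Y,X[d])$. We write $\Ext^i(X,Y)=\Hom(X,Y[i])$. Subcategories are full and closed under isomorphisms, finite direct sums and direct summands. Finite sets count as countable, and a subcategory is called \emph{countable} if it has countably many indecomposable objects up to isomorphism. For classes of objects $\X,\Y$, the class $\X\ast\Y$ consists of the objects $M$ admitting a triangle $X\to M\to Y\to X[1]$ with $X\in\X$ and $Y\in\Y$. We often omit the last term of a triangle.

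\section{Preliminaries}

\subsection{Cluster tilting subcategories}

We begin with the standard definitions, see \cite{BBD,IY,KR}.

\begin{definition} Let $\X,\Y,\TT$ be subcategories of a triangulated category $\DD$.
\begin{enumerate}
\item $(\X,\Y)$ is a \emph{torsion pair} if $\Hom(\X,\Y)=0$ and $\DD=\X\ast\Y$. It is a \emph{cotorsion pair}, with \emph{core} $\X\cap\Y$, if $(\X,\Y[1])$ is a torsion pair.
\item $\TT$ is \emph{$d$-rigid} if $\Ext^i(\TT,\TT)=0$ for $0<i<d$. An object $T$ is $d$-rigid if $\add T$ is.
\item $\TT$ is \emph{$d$-cluster tilting} if it is functorially finite and
\[\TT=\{X\mid \Ext^i(\TT,X)=0,\ 0<i<d\}=\{X\mid \Ext^i(X,\TT)=0,\ 0<i<d\}.\]
\item A \emph{length heart} of $\DD$ is the heart of a bounded $t$-structure $(\DD^{\leq0},\DD^{\geq0})$ in which every object has finite length.
\end{enumerate}
For $d=2$ we simply say rigid and cluster tilting.
\end{definition}

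We put
\[\pr\TT=\TT\ast\TT[1]\ast\cdots\ast\TT[d-1],\qquad \pr T=\pr(\add T).\]

\begin{lemma}\label{lem:pr}
Let $\TT$ be a $d$-rigid subcategory of $\CC$.
\begin{enumerate}
\item $\TT[i]\ast\pr\TT\subseteq\pr\TT$ for $0\leq i\leq d-2$.
\item $\TT$ is $d$-cluster tilting if and only if $\pr\TT=\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $0\leq j\leq i$ we have $\Hom(\TT[j],\TT[i+1])=0$. Hence $\TT[i]\ast\TT[j]\subseteq\TT[j]\ast\TT[i]$ and $\TT[i]\ast\TT[i]=\TT[i]$.

(2) The `only if' part is \cite[Theorem~3.1]{IY}. If $\pr\TT=\CC$, then $(\TT,\TT[1]\ast\cdots\ast\TT[d-1])$ and $(\TT[1-d]\ast\cdots\ast\TT[-1],\TT)$ are torsion pairs. This gives functorial finiteness and the two required equalities (cf.\ \cite[Section~3]{ZZ1}).
\end{proof}

\subsection{Iyama-Yoshino reduction}

For a $d$-rigid object $R$ of $\CC$, let
\[\ZZ_R=\{Z\in\CC\mid\Ext^i(R,Z)=0,\ 0<i<d\},\qquad \CC_R=\ZZ_R/[\add R].\]

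\begin{proposition}[Section 4 in \cite{IY}]\label{prop:IY}
The category $\CC_R$ is triangulated. Up to isomorphism, its triangles are induced by the triangles of $\CC$ whose first three terms lie in $\ZZ_R$. Moreover, for $Z,Z'\in\ZZ_R$ the following hold.
\begin{enumerate}
\item If $f:Z\to Z'$ is a morphism and $\alpha:Z\to R'$ is a left $\add R$-approximation, then the cone of $(f,\alpha):Z\to Z'\oplus R'$ lies in $\ZZ_R$.
\item $\Ext^i_\CC(Z,Z')\cong\Ext^i_{\CC_R}(Z,Z')$ for $0<i<d$.
\end{enumerate}
\end{proposition}

Since $\CC$ is algebraic, we may identify it with the perfect derived category of a small dg category \cite{K2}. Let $\EE$ be the category of homotopically projective perfect dg modules over it, with closed morphisms of degree $0$. The short exact sequences which split as sequences of graded modules are called conflations. They make $\EE$ a Frobenius category with stable category $\CC$. For $X,Y\in\EE$, the morphism complex $\Hom^\bullet(X,Y)$ has cohomology $\Ext^*(X,Y)$.

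The objects of $\EE$ lying in $\ZZ_R$ form a Frobenius category $\EE_R$. Its projective-injective objects are those lying in $\add R$, and its stable category is the triangulated category $\CC_R$ (see \cite[Section~4]{AO}).

For a dg algebra $A$ and a dg $A$-module $M$, we denote by $\pp M\to M$ the bar resolution. The module $\pp M$ is semi-free, and the functor $\pp$ sends short exact sequences to graded split ones. We write $\tau_{\leq 0}M$ for the subcomplex $\cdots\to M^{-1}\to Z^0M\to 0$ of a complex $M$.

\section{Truncated twists}

In this section, we show that reduction at a spherical object does not change the category, and use this to lift $d$-rigid subcategories.

\subsection{Definition of truncated twists}

It costs little to allow objects which are spherical over an algebra; compare \cite{Ka}.

\begin{definition}
A non-zero object $R$ of $\CC$ is \emph{generalized spherical} if
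\begin{itemize}
\item[(S1)] $\Ext^i(R,R)=0$ for $i\neq0,d$;
\item[(S2)] $\End(R)$ has finite global dimension;
\item[(S3)] for each $X\in\CC$, we have $\Ext^i(R,X)=0$ for almost all $i$.
\end{itemize}
It is \emph{spherical} if in addition $\End(R)=\kk$.
\end{definition}

If $\CC$ has a bounded $t$-structure, then (S3) is automatic: the vanishing is clear for $i\ll0$ and follows by duality for $i\gg0$.

For the rest of this section, we fix a generalized spherical object $R\in\EE$. Put $\Lambda=\End_\CC(R)$ and $A=\tau_{\leq0}\Hom^\bullet(R,R)$. The projection $A\to\Lambda$ is a quasi-isomorphism of dg algebras. So the derived category $\DD$ of right dg $A$-modules with finite dimensional total cohomology is identified with $D^b(\md\Lambda)$, and we equip it with the standard $t$-structure. By (S2), $\DD$ is the bounded homotopy category of the projective objects of $\md\Lambda$, and also that of the injective ones. The adjoint dg functors
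\[F=-\otimes_AR,\qquad V=\Hom^\bullet(R,-)\]
induce adjoint triangle functors $F:\DD\to\CC$ and $V:\CC\to\DD$. Here $F$ is only applied to semi-free modules.

For $X\in\EE$, let $W_X=\pp\tau_{\leq0}VX$. Let $\iota_X:W_X\to VX$ be the canonical morphism and $a_X:FW_X\to X$ its adjoint.

\begin{definition}
The \emph{truncated twist} along $R$ is the functor
\[L=L_R:\EE\to\EE,\qquad LX=\Cone(a_X:FW_X\to X).\]
\end{definition}

The functor $L$ is additive and preserves contractible modules. Hence it induces an endofunctor of $\CC$, which is not a triangle functor. If $R$ is spherical, then $LX$ is given by the evaluation triangle
\[\bigoplus_{i\leq0}\Ext^i(R,X)\otimes R[-i]\to X\to LX.\]
Summing over all $i$ would give the twist of \cite{ST}.

\begin{lemma}\label{lem:L}
\begin{enumerate}
\item Let $X'\to X\to X''$ be a conflation such that $\Hom_\CC(R,X)\to\Hom_\CC(R,X'')$ is surjective. Then $LX'\to LX\to LX''$ is a conflation. Hence $L$ sends each triangle of $\CC$ with this property to a triangle.
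\item $L(Z[i])\cong(LZ)[i]$ for $Z\in\ZZ_R$ and $0\leq i<d$.
\item $L(R[i])=0$ in $\CC$ for $0\leq i<d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sequence $0\to VX'\to VX\to VX''\to0$ is exact. By assumption $Z^0VX\to Z^0VX''$ is surjective, so it stays exact under $\tau_{\leq0}$. Applying $\pp$ and $F$ gives a conflation, and so does taking cones.

(2) Apply (1) to the triangles $Z[i-1]\to0\to Z[i]$ for $0<i<d$.

(3) Since $\tau_{\leq0}VR=A$, we have $LR=0$. Now use (2).
\end{proof}

\subsection{Reduction at a generalized spherical object}

The aim of this subsection is the following theorem.

\begin{theorem}\label{thm:eq}
The truncated twist $L_R$ induces a triangle equivalence $\CC_R\to\CC$.
\end{theorem}

For a semi-free module $W$, the unit $\eta_W:W\to VFW$ is injective. We denote its cokernel by $\pi_W:VFW\to CW$. The dg functor $C$ induces a triangle endofunctor of $\DD$, and $\pi$ induces a morphism of triangle functors.

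\begin{lemma}\label{lem:C}
\begin{enumerate}
\item $C$ is an autoequivalence of $\DD$, and $(\DD^{\geq d},(C\DD^{\leq0})[1])$ is a torsion pair in $\DD$.
\item For $X\in\CC$ and $W\in\DD$, the map
\[\gamma:\Hom_\CC(X,FW)\to\Hom_\DD(VX,CW),\qquad f\mapsto\pi_W\circ Vf,\]
is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (S1), the only cohomology of $CA=\Hom^\bullet(R,R)/A$ is $\Ext^d(R,R)$, in degree $d$. By duality, this is isomorphic to $D\Lambda$ as a bimodule. So $C[d]$ restricts to an equivalence from the projective to the injective $\Lambda$-modules, and $C$ is an autoequivalence by d\'evissage. It follows that $(C\DD^{\leq0})[1]$ consists of the bounded complexes of injective modules concentrated in degrees $<d$. As $\DD^{\geq d}$ consists of those concentrated in degrees $\geq d$, brutal truncation gives the torsion pair.

(2) By d\'evissage, it suffices to treat $W=A$ and all $X$. Since $\Ext^d(R,R)$ is an injective module, $\gamma$ becomes the map
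\[\Hom(X,R)\to\Hom_\Lambda(\Ext^d(R,X),\Ext^d(R,R)),\qquad f\mapsto\Ext^d(R,f).\]
Duality turns this into the canonical isomorphism $\Hom(X,R)\to\Hom_{\Lambda^{\rm op}}(\Lambda,\Hom(X,R))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
By Lemma~\ref{lem:L}, $L:\EE_R\to\EE$ is an exact functor which preserves projective-injective objects. So it induces a triangle functor $\CC_R\to\CC$, see \cite[I.2.8]{Ha}. For $Z\in\ZZ_R$ we have a triangle
\begin{equation}\label{eq:N}
W_Z\xrightarrow{\iota_Z}VZ\to N_Z\qquad\text{with }W_Z\in\DD^{\leq0},\ N_Z\in\DD^{\geq d}.
\end{equation}

\emph{The functor is full.} Let $Z,Z'\in\EE_R$, and write $W=W_Z$, $W'=W_{Z'}$. The elements of the complex $\mathsf H=\Hom^\bullet(LZ,LZ')$ are matrices
\[\begin{pmatrix}f&h\\s&u\end{pmatrix}:Z\oplus FW[1]\to Z'\oplus FW'[1].\]
By adjunction, we regard $u$ as an element of $\Hom^\bullet_A(W,VFW')$, which contains $\Hom_A^\bullet(W,W')$ via $\eta_{W'}$. The matrices with $s=0$ and $u\in\Hom^\bullet_A(W,W')$ form a subcomplex $\mathsf G$ of $\mathsf H$. It contains $Lf$ for every morphism $f:Z\to Z'$ of $\EE$.

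Up to signs, $\mathsf H/\mathsf G$ is the cone of
\[\phi:\Hom^\bullet(Z,FW')\to\Hom^\bullet_A(W,CW'),\qquad s\mapsto\pi_{W'}\circ Vs\circ\iota_Z.\]
By Lemma~\ref{lem:C}(2), $H^i\phi$ is identified with the map $\Hom_\DD(VZ,CW'[i])\to\Hom_\DD(W,CW'[i])$ induced by $\iota_Z$. By Lemma~\ref{lem:C}(1), $\Hom_\DD(N_Z,CW'[1])=0$. So \eqref{eq:N} shows that $H^0\phi$ is surjective and $H^1\phi$ is injective. Hence $H^0(\mathsf H/\mathsf G)=0$.

Let $\mathsf K$ be the kernel of the chain map $\mathsf G\to\Hom^\bullet(Z,Z')$ which takes the entry $f$. Up to signs, $\mathsf K[1]$ is the cone of the map $\Hom^\bullet_A(W,W')\to\Hom^\bullet_A(W,VZ')$ induced by $\iota_{Z'}$. Hence $H^0\mathsf K\cong\Hom_\DD(W,N_{Z'}[-1])=0$.

Now take a morphism $LZ\to LZ'$ in $\CC$. Since $H^0(\mathsf H/\mathsf G)=0$, it is represented by a cocycle $g\in\mathsf G$. The upper left entry $f$ of $g$ is closed, and $g-Lf$ is a cocycle of $\mathsf K$. So $g=Lf$ in $\CC$.

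\emph{The functor is faithful.} Suppose first that $Z\in\ZZ_R$ and $LZ=0$. Then $a_Z$ is invertible in $\CC$. Since $\iota_Z=Va_Z\circ\eta_{W_Z}$, we get $CW_Z\cong N_Z\in\DD^{\geq d}$. By Lemma~\ref{lem:C}(1), $\Hom_\DD(W_Z,\DD^{\leq0}[1])=0$. As $W_Z\in\DD^{\leq0}$, it is a projective $\Lambda$-module. Hence $Z\cong FW_Z\in\add R$, that is, $Z=0$ in $\CC_R$.

Faithfulness now follows by a standard argument \cite{R}. Let $Lf=0$, and let $g$ be the morphism following $f$ in a triangle of $\CC_R$. Then $Lg$ has a retraction, which is of the form $Lr$. The cone of $rg$ is sent to zero, so $rg$ is invertible. Thus $f=0$.

\emph{The functor is dense.} Let $Y\in\CC$. By Lemma~\ref{lem:C}(1), there is a triangle
\[V(Y[-1])\xrightarrow{t}CW\to N\qquad\text{with }W\in\DD^{\leq0},\ N\in\DD^{\geq d}.\]
By Lemma~\ref{lem:C}(2), $t=\pi_W\circ Vc$ for some $c:Y[-1]\to FW$. Complete $c$ to a triangle
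\[Y[-1]\xrightarrow{c}FW\xrightarrow{a}Z\to Y,\]
and let $\iota=Va\circ\eta_W:W\to VZ$ be the adjoint of $a$. By the octahedral axiom, the cones of $t$ and of $\iota$ are both isomorphic to the cone of $(\eta_W,Vc):W\oplus V(Y[-1])\to VFW$. So there is a triangle $W\xrightarrow{\iota}VZ\to N$. It shows that $Z\in\ZZ_R$ and that $\iota$ identifies $W$ with $\tau_{\leq0}VZ$. Therefore $LZ\cong\Cone(a)\cong Y$.
\end{proof}

\subsection{Lifting rigid subcategories}

For a subcategory $\UU$ of $\CC$, put
\[L_R^*\UU=\{Z\in\ZZ_R\mid L_RZ\in\UU\}.\]
By Theorem~\ref{thm:eq}, its indecomposable objects are the indecomposable summands of $R$ together with one object for each indecomposable object of $\UU$. Note that in part (2) below the object $X$ need not lie in $\ZZ_R$.

\begin{proposition}\label{prop:lift}
\begin{enumerate}
\item $\Ext^i(Z,Z')\cong\Ext^i(L_RZ,L_RZ')$ for $Z,Z'\in\ZZ_R$ and $0<i<d$.
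\item Let $\UU$ be $d$-rigid. Then $L_R^*\UU$ is $d$-rigid, and for every $X\in\CC$,
\[X\in\pr(L_R^*\UU)\iff L_RX\in\pr\UU.\]
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from Theorem~\ref{thm:eq} and Proposition~\ref{prop:IY}(2). It shows that $\TT=L_R^*\UU$ is $d$-rigid.

By Lemma~\ref{lem:L}(2), $L(\TT[i])\subseteq\UU[i]$ for $0\leq i<d$. Since $\Hom(R,\TT[i+1]\ast\cdots\ast\TT[d-1])=0$, Lemma~\ref{lem:L}(1) and descending induction on $i$ give
\[L(\TT[i]\ast\cdots\ast\TT[d-1])\subseteq\UU[i]\ast\cdots\ast\UU[d-1].\]
The case $i=0$ is the implication from left to right.

For the converse, we first claim that for $Z\in\ZZ_R$ and $j\geq0$,
\begin{equation}\label{eq:co}
LZ\in\UU[-j]\ast\cdots\ast\UU[-1]\ast\UU\quad\Longrightarrow\quad Z\in\TT[-j]\ast\cdots\ast\TT[-1]\ast\TT.
\end{equation}
For $j=0$ this is the definition of $\TT$. For $j>0$ there is a triangle $LZ\xrightarrow{g}U\to Y$ with $U\in\UU$ and $Y\in\UU[1-j]\ast\cdots\ast\UU$. By Theorem~\ref{thm:eq}, we may assume $g=Lf$ for some $f:Z\to T$ with $T\in\TT$. By Proposition~\ref{prop:IY}(1), we may also assume that the cone $Z'$ of $f$ lies in $\ZZ_R$. Then $LZ'\cong Y$, and \eqref{eq:co} follows by induction from the triangle $Z'[-1]\to Z\to T$.

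Now suppose $LX\in\pr\UU$. Starting from $X_0=X$, choose triangles
\[R_i[i]\to X_i\to X_{i+1}\qquad(0\leq i\leq d-2)\]
whose first morphisms are right $\add R[i]$-approximations. Since $R$ is $d$-rigid, induction gives $\Hom(R[j],X_{i+1})=0$ for $0\leq j\leq i$. In particular, $X_{d-1}=Z[d-1]$ with $Z\in\ZZ_R$. Moreover, Lemma~\ref{lem:L} applies to each of these triangles and gives
\[LX\cong LX_1\cong\cdots\cong LX_{d-1}\cong(LZ)[d-1].\]
So $X_{d-1}\in\pr\TT$ by \eqref{eq:co} with $j=d-1$. As $R\in\TT$, Lemma~\ref{lem:pr}(1) shows that $X_{d-2},\dots,X_0\in\pr\TT$.
\end{proof}

\section{Existence of cluster tilting subcategories}

A \emph{word} is a finite or infinite sequence $w=(R_1,R_2,\dots)$ of generalized spherical objects of $\CC$. No compatibility between its letters is required. For a finite word $w=(R_1,\dots,R_n)$, put
\[L_w=L_{R_n}\cdots L_{R_1},\qquad\TT_w=L_{R_1}^*\cdots L_{R_n}^*(0).\]
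If $v$ is a prefix of $w$, then $\TT_v\subseteq\TT_w$. For an infinite word $w$, let $\TT_w$ be the union of the $\TT_v$ over its finite prefixes $v$. We say that a word \emph{kills} an object $X$ if $L_vX=0$ for one of its finite prefixes $v$.

\begin{proposition}\label{prop:word}
For every word $w$, the subcategory $\TT_w$ is countable and $d$-rigid, and $\pr\TT_w$ consists of the objects killed by $w$. In particular, $\TT_w$ is $d$-cluster tilting if and only if $w$ kills every object of $\CC$.
\end{proposition}

\begin{proof}
For a finite word, apply Proposition~\ref{prop:lift}(2) once for each letter. For an infinite word, $\pr\TT_w$ is the union of the $\pr\TT_v$ over the finite prefixes $v$. The last assertion follows from Lemma~\ref{lem:pr}(2).
\end{proof}

For the rest of this section, suppose that $\CC$ has a length heart $\HH$, with cohomology functors $H^i$.

\begin{definition}
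A non-zero object $R\in\HH$ is \emph{admissible} if it is $d$-rigid, $\End(R)$ has finite global dimension, and $R$ is a projective generator of a subcategory $\WW$ of $\HH$ which is closed under subobjects and quotients.
\end{definition}

An admissible object is generalized spherical, and $\Hom(R,-):\WW\to\md\End(R)$ is an equivalence. Every spherical simple object $S$ of $\HH$ is admissible, with $\WW=\add S$.

\begin{lemma}\label{lem:soc}
Let $R$ be admissible and $X\in\CC^{\geq0}$. Let $M$ be the largest subobject of $H^0X$ lying in $\WW$. Then $H^0(L_RX)\cong H^0X/M$ and $H^i(L_RX)\cong H^iX$ for $i\neq0$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:L}(1) applies to the short exact sequences of $\WW$, and $L_RR=0$. By induction on the projective dimension, $L_R$ vanishes on $\WW$. So $a_M$ is invertible in $\CC$. The morphism $M\to H^0X\to X$ induces an isomorphism $W_M\to W_X$ in $\DD$, because both objects are the module $\Hom(R,M)=\Hom(R,H^0X)$ placed in degree $0$. By naturality of $a$, it follows that $L_RX$ is the cone of $M\to X$. Now take cohomology.
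\end{proof}

Call a class of objects of a triangulated category \emph{bounded} if there are a finite set $\mathcal S$ of objects and an integer $n$ such that each member is an iterated extension of at most $n$ objects of $\mathcal S$. In the presence of a length heart, a class is bounded if and only if the cohomology of its members has bounded total length and involves only finitely many degrees and finitely many simple objects.

\begin{lemma}\label{lem:bdd}
Let $\BB$ be a bounded class of objects of $\CC$.
\begin{enumerate}
\item $L_w\BB$ is bounded for every finite word $w$.
\item If every simple object of $\HH$ is a composition factor of an admissible object, then there is a finite word which kills all objects of $\BB$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Boundedness is preserved by the triangle functors $V$ and $F$, and by taking cones. It is preserved by $\tau_{\leq0}$ because $\md\Lambda$ is a length heart of $\DD$.

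(2) Suppose that the cohomology of each $X\in\BB$ lies in degrees $a,\dots,b$ and has total length at most $n$. Choose admissible objects $R_1,\dots,R_m$ such that each simple object occurring in this cohomology is a composition factor of some $R_j$. Let $u_i=(R_1[-i],\dots,R_m[-i])$. By Lemma~\ref{lem:soc}, each letter of $u_a$ replaces $H^aX$ by a quotient and leaves the other cohomology unchanged. If $H^aX\neq0$, then it has a simple subobject which is a composition factor of some $R_j$. So its length drops at the $j$-th letter, unless it has dropped before. Hence $n$ repetitions of $u_a$ remove $H^aX$. Continuing in the same way, we see that the concatenation $u_a^nu_{a+1}^n\cdots u_b^n$ kills $X$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $\CC\neq0$ have a length heart $\HH$ with countably many simple objects. Suppose that each simple object is spherical or, more generally, is a composition factor of an admissible object. Then $\CC$ has $d$-cluster tilting subcategories. More precisely, every finite word is a prefix of an infinite word $w$ such that $\TT_w$ is $d$-cluster tilting, and at least $2^{\aleph_0}$ different subcategories arise in this way.
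\end{theorem}

\begin{proof}
Since there are countably many simple objects, $\CC$ is a union of bounded classes $\BB_1,\BB_2,\dots$. Fix an admissible object $R$, and let $w_0$ be the given finite word. Suppose that $w_{n-1}$ has been defined. Let $v$ be obtained from $w_{n-1}$ by appending either $R$ or $R[1]$. By Lemma~\ref{lem:bdd}, the class $L_v\BB_n$ is bounded and is killed by a finite word $u$. Put $w_n=vu$; this word kills $\BB_n$. The infinite word $w$ with prefixes $w_0,w_1,\dots$ kills every object. So $\TT_w$ is $d$-cluster tilting by Proposition~\ref{prop:word}.

Let $v$ and $v'$ be the two choices at some stage, ending in $R$ and $R[1]$ respectively. Applying Proposition~\ref{prop:lift}(1) repeatedly, we find $T\in\TT_v$ and $T'\in\TT_{v'}$ with $\Ext^1(T',T)\cong\Ext^1(R[1],R)\neq0$. So no $d$-rigid subcategory contains both $\TT_v$ and $\TT_{v'}$. Hence different sequences of choices give different subcategories.
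\end{proof}

\section{The 2-Calabi-Yau case}

Throughout this section, $d=2$. Thus $\pr\TT=\TT\ast\TT[1]$ and $\Ext^1(X,Y)\cong D\Ext^1(Y,X)$.

\subsection{A criterion for the existence of a cluster tilting subcategory}

In dimension two, the spherical objects can be replaced by arbitrary rigid ones. We assume neither a $t$-structure nor (S3) here.

\begin{definition}
Let $\RR$ be a set of rigid objects of $\CC$, with no condition on the extensions between different members. An \emph{$\RR$-step} from $X$ to $X'$ is a triangle $R'\to X\to X'$ such that $R'\in\add R$ and $\Hom(R,X')=0$ for some $R\in\RR$. An object is \emph{$\RR$-reducible} if finitely many $\RR$-steps lead from it to $0$.
\end{definition}

\begin{theorem}\label{thm:cri}
The following statements are equivalent.
\begin{enumerate}
\item $\CC$ has a countable cluster tilting subcategory.
\item There is a countable set $\RR$ of rigid objects such that every object of $\CC$ is $\RR$-reducible.
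\end{enumerate}
In this case, every rigid object lies in a countable cluster tilting subcategory.
\end{theorem}

We need two lemmas. For rigid objects $R$ and $U$, choose a triangle
\[R'\to\widetilde U\xrightarrow{p}U\to R'[1]\]
whose last morphism is a left $\add R[1]$-approximation, and put $R\star U=R\oplus\widetilde U$. When $U$ is cluster tilting, this is the Bongartz completion of \cite{J,SR}. We use it for any rigid $U$.

\begin{lemma}\label{lem:bon}
The object $R\star U$ is rigid. If $X\in\pr U$ and $\Hom(R,X)=0$, then $\add R\ast\{X\}\subseteq\pr(R\star U)$.
\end{lemma}

\begin{proof}
The approximation property and the rigidity of $R$ give $\Ext^1(\widetilde U,R)=0$, and hence $\Ext^1(R,\widetilde U)=0$. So any $\xi:\widetilde U\to\widetilde U[1]$ is of the form $\xi'p$. Since $U$ is rigid, $p[1]\circ\xi'=0$. Thus $\xi'$, and with it $\xi$, factors through $R'[1]$. Therefore $\xi=0$.

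Note that for $U'\in\add U$, the cocone of any left $\add R[1]$-approximation of $U'$ lies in $\add(R\star U)$. Take a triangle $U_1\to U_0\to X$ with $U_0,U_1\in\add U$, and let $R_0\to\widetilde U_0\to U_0$ come from such an approximation of $U_0$. The octahedral axiom, applied to $\widetilde U_0\to U_0\to X$, gives triangles
\[K\to\widetilde U_0\to X,\qquad R_0\to K\to U_1\to R_0[1].\]
From the first one and $\Hom(R,X)=0$ we get $\Ext^1(R,K)=0$, and so $\Ext^1(K,R)=0$. Hence $U_1\to R_0[1]$ is a left $\add R[1]$-approximation, and $K\in\add(R\star U)$. So $X\in\pr(R\star U)$, and Lemma~\ref{lem:pr}(1) completes the proof.
\end{proof}

\begin{lemma}\label{lem:con}
For any objects $U_0,U_1,T_0,T_1$ of $\CC$, the set
\[E(T_1,T_0)=\{f\in\Hom(U_1,U_0)\mid\Cone(f)\cong\Cone(g)\text{ for some }g\in\Hom(T_1,T_0)\}\]
is constructible.
\end{lemma}

\begin{proof}
Pass to a strictly unital minimal $A_\infty$-model of the dg category on these four objects, and represent the cones by twisted complexes \cite{K1}. In each degree, the morphism complexes between the cones are finite dimensional spaces independent of $f$ and $g$. The operations $m_1$ and $m_2$ depend polynomially on $f$ and $g$. The cones are isomorphic if and only if there are $x,y$ of degree $0$ and $h,h'$ of degree $-1$ with
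\[m_1x=0,\quad m_1y=0,\quad m_2(y,x)=1+m_1h,\quad m_2(x,y)=1+m_1h'.\]
So $E(T_1,T_0)$ is a projection of an affine algebraic set, and Chevalley's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cri}]
Let $\TT$ be a countable cluster tilting subcategory, and let $\RR$ represent the objects of $\TT$ and of $\TT[1]$. Each $X$ has a triangle $T_0\to X\to T_1[1]$ with $T_0,T_1\in\TT$. This is an $\RR$-step, and a second step leads to $0$. So (1) implies (2).

Assume (2). Enlarging $\RR$, we may assume that it contains $0$ and a given rigid object $T^0$, and that it is closed under $\star$. By Lemma~\ref{lem:bon} and induction on the number of steps, each object lies in $\pr U$ for some $U\in\RR$. For a class $\BB$ of objects, consider the condition
\begin{itemize}
\item[$(\ast)$] for every $T\in\RR$ there is $T'\in\RR$ with $T\in\add T'$ and $\BB\subseteq\pr T'$.
\end{itemize}
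It holds for a single object $X$. Indeed, the cone $X'$ of a right $\add T$-approximation of $X$ satisfies $\Hom(T,X')=0$. Choose $U\in\RR$ with $X'\in\pr U$. Then $X\in\pr(T\star U)$ by Lemma~\ref{lem:bon}.

We claim that $\CC$ is a union of countably many classes satisfying $(\ast)$. We have seen that there are countably many pairs $(U_1,U_0)$ such that every object is the cone of a morphism $U_1\to U_0$ for one of them. If $\kk$ is countable, there are only countably many objects up to isomorphism, and the claim follows.

Let $\kk$ be uncountable. We show by noetherian induction that for each closed subset $Y$ of $\Hom(U_1,U_0)$, the class of cones of the elements of $Y$ satisfies $(\ast)$. Let $Y\neq\emptyset$ and $T\in\RR$. By the case of a single object, $Y$ is covered by the countably many sets $E(T_1,T_0)$ for which $T,T_0,T_1\in\add T'$ for some $T'\in\RR$. They are constructible by Lemma~\ref{lem:con}. As $\kk$ is uncountable, one of them contains a non-empty open subset $Y_0$ of $Y$. It remains to apply the induction hypothesis to $Y\setminus Y_0$ and the corresponding $T'$. This proves the claim.

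Write $\CC=\BB_1\cup\BB_2\cup\cdots$ as in the claim. Choose successively $T^n\in\RR$ with $T^{n-1}\in\add T^n$ and $\BB_n\subseteq\pr T^n$. Then $\bigcup_n\add T^n$ is cluster tilting by Lemma~\ref{lem:pr}(2).
\end{proof}

\subsection{Cluster structures}

Suppose that $\CC$ has a cluster tilting subcategory, and that no cluster tilting subcategory has a loop or a 2-cycle in its quiver. By \cite[Theorem~II.1.6]{BIRS}, the cluster tilting subcategories then form a \emph{cluster structure}: each indecomposable object of one of them can be exchanged in a unique way, and the quiver changes by Fomin-Zelevinsky mutation. To verify the hypothesis, we use a dg version of Lenzing's trace argument \cite{Le}, localized as in \cite{ILP}. For 2-cycles we follow an idea of \cite{GLS}.

\begin{proposition}\label{prop:loop}
Suppose that $\bigoplus_i\Ext^i(X,Y)$ is finite dimensional for all $X,Y\in\CC$. Then the quiver of any cluster tilting subcategory $\TT$ has no loops and no 2-cycles.
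\end{proposition}

\begin{proof}
Let $P=\bigoplus_jP_j$ be a finite sum of pairwise non-isomorphic indecomposable objects of $\TT$. Let $\Gamma$ be the endomorphism algebra of $P$ in the quotient of $\TT$ by all its other indecomposable objects. We first show that
\begin{equation}\label{eq:tr}
\rad\Gamma\subseteq[\Gamma,\Gamma],
\end{equation}
where $[\Gamma,\Gamma]$ is the linear span of the commutators.

The category $\TT$ has sink maps \cite[Section~2]{IY}. Let $X_j$ be the cone of the sink map of $P_j$. Then $\Hom(-,X_j)|_\TT$ is the simple functor at $P_j$. Choose a basic object $T\in\TT$ having $P$ as a summand, such that all $X_j$ and $X_j[-1]$ lie in $\pr T$. Put $A=\tau_{\leq0}\Hom^\bullet(T,T)$ and $V=\Hom^\bullet(T,-)$. Then $\Gamma$ is a quotient of $H^0A=\End(T)$.

A triangle $T_1\to T_0\to X$ with $T_0,T_1\in\add T$ remains a triangle under $\tau_{\leq0}V$, because $H^1VT_1=0$. So $\tau_{\leq0}VX$ is a perfect dg $A$-module for $X\in\pr T$. Hence $\tau_{\leq0}VX_j$ and $\tau_{\leq-1}VX_j$ are perfect, and so is $H^0VX_j$. Thus all simple right $\Gamma$-modules are perfect over $A$.

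Let $M$ be a left dg $A$-module with finite dimensional total cohomology. By what we have just shown, $GM=\Gamma\otimes_A\pp M$ has finite dimensional total cohomology, and so has $S\otimes^{\mathbf L}_\Gamma GM$ for each simple right $\Gamma$-module $S$. So $GM$ is a perfect complex of left $\Gamma$-modules. Hence each endomorphism $\varphi$ of the dg module $M$ has a Hattori-Stallings trace ${\rm tr}(G\varphi)\in\Gamma/[\Gamma,\Gamma]$. This trace is additive on short exact sequences of dg modules with strictly compatible endomorphisms \cite[V.3.7]{Il}.

Take $M=A$, and let $\varphi$ be right multiplication by an element $\alpha\in A^0$ whose class lies in $\rad\End(T)$. Its trace is the image of $\alpha$ in $\Gamma/[\Gamma,\Gamma]$. On the other hand, the dg submodules
\[A^{<i}\oplus\{z\in Z^iA\mid[z]\in(H^iA)\alpha^n\}\qquad(i\leq0,\ n\geq0)\]
are stable under $\varphi$. Finitely many of them form a filtration of $A$ in which each subquotient has cohomology in at most one degree, annihilated by $\varphi$. On such a subquotient $\varphi$ is zero in the derived category. So the trace vanishes, which proves \eqref{eq:tr}.

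If $P$ is indecomposable, then $[\Gamma,\Gamma]\subseteq\rad^2\Gamma$. So $\Gamma=\kk$ by \eqref{eq:tr}, and there are no loops.

Now let $P=P_1\oplus P_2$, and write $\rad$ for the radical of $\TT$. By \cite[Section~5]{IY} there are exchange triangles $P_1^*\to B\xrightarrow{g}P_1$ and $P_1\to B'\to P_1^*$, where $B,B'\in\TT$ have no summand $P_1$. Since there are no loops, $g$ is the sink map. We get an exact sequence
\[\Hom(P_1,B')\to\Hom(P_1,B)\to\rad(P_1,P_1)\to0,\]
in which the first map has image in $\rad^2(P_1,B)$. So $g$ induces an isomorphism
\[(\rad/\rad^2)(P_1,B)\cong(\rad^2/\rad^3)(P_1,P_1).\]
In other words, the cycles of length two at $P_1$ are linearly independent modulo $\rad^3$. The same holds at $P_2$. Hence $\Gamma/\rad^3\Gamma$ is the path algebra of the full subquiver on $P_1,P_2$ modulo the paths of length three. Suppose that $xy$ is a 2-cycle. The sum of the coefficients of $xy$ and $yx$ is a linear form which vanishes on commutators but not on $xy$. This contradicts \eqref{eq:tr}.
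\end{proof}

The next lemma goes back to Mukai \cite{Mk}; see also the proof of \cite[Theorem~4.1]{ZZ1}.

\begin{lemma}\label{lem:muk}
Let $X'\to X\xrightarrow{p}X''$ be a triangle with $X$ rigid and $\Hom(X',X'')=0$. Then $X'$ and $X''$ are rigid.
\end{lemma}

\begin{proof}
Let $\xi:X''\to X''[1]$. Since $\Hom(X'',X'[2])=0$ by duality, $\xi$ factors through $X[1]$. Hence $\xi p=0$. So $\xi$ factors through a morphism $X'[1]\to X''[1]$, and $\xi=0$. The proof for $X'$ is dual.
\end{proof}

\begin{theorem}\label{thm:two}
Let $\CC$ have a length heart $\HH$ with countably many simple objects. Then the following statements are equivalent.
\begin{enumerate}
\item $\CC$ has a cluster tilting subcategory.
\item $K_0(\CC)$ is generated by classes of rigid objects.
\item $\Ext^1(S,S)=0$ for every simple object $S$ of $\HH$.
\end{enumerate}
In this case, the cluster tilting subcategories form a cluster structure, and every rigid object lies in one of them.
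\end{theorem}

\begin{proof}
A rigid simple object is spherical. So (3) implies (1) by Theorem~\ref{main}, and it implies the last assertion by Proposition~\ref{prop:loop} and Theorem~\ref{thm:cri}. By Lemma~\ref{lem:pr}(2), (1) implies (2).

Let $S$ be a simple object with $\Ext^1(S,S)\neq0$. We claim that for each rigid $X$, the multiplicity of $S$ in $\bigoplus_iH^iX$ is even. Since the simple objects form a basis of $K_0(\CC)$, this shows that (2) implies (3).

We use induction on the total length of the cohomology. After a shift, $X\in\CC^{\geq0}$ and $H^0X$ has a simple subobject $S'$. Let $M$ be the largest subobject of $H^0X$ all of whose composition factors are $S'$, and let $m$ be its length. The cone $X''$ of $M\to X$ satisfies $\Hom(M,X'')=\Hom(M,H^0X/M)=0$. By Lemma~\ref{lem:muk}, $M$ and $X''$ are rigid. The claim holds for $X''$ by induction, so we may assume $S'=S$. Computing the Euler form $\chi$ in two ways, we get
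\[2\dim\End(M)=\chi(M,M)=m^2\bigl(2-\dim\Ext^1(S,S)\bigr).\]
The left side is positive, so the last factor equals $1$. Hence $m$ is even.
\end{proof}

\section{Applications}

\subsection{Preprojective algebras}

Let $Q$ be a finite connected non-Dynkin quiver without loops, and $\Pi$ its completed preprojective algebra. Then $D^b(\fl\Pi)$ is 2-Calabi-Yau (see \cite{BIRS}). A subcategory $\TT$ is \emph{locally bounded} if each of its objects has non-zero morphisms to and from only finitely many indecomposable objects of $\TT$.

\begin{corollary}\label{cor:pre}
The category $D^b(\fl\Pi)$ has at least $2^{\aleph_0}$ countable cluster tilting subcategories. Its cluster tilting subcategories form a cluster structure, and every rigid object lies in one of them. None of them is locally bounded.
\end{corollary}

\begin{proof}
The simple modules are rigid, so Theorems~\ref{main} and \ref{thm:two} apply. Suppose that a cluster tilting subcategory $\TT$ is locally bounded. Each object $Y$ lies in $\TT\ast\TT[1]$, so $\Hom(T,Y)=0$ for almost all indecomposable $T\in\TT$. If $H^iT\neq0$, then the canonical morphism from $T$ to ${\rm coker}(T^{i-1}\to T^i)[-i]$ is non-zero, and so $\Hom(T,S[-i])\neq0$ for one of the finitely many simple modules $S$. Hence $H^0T=H^1T=0$ for almost all indecomposable $T\in\TT$. Thus the Loewy lengths of $H^0T$ and $H^1T$, for $T\in\TT$, are bounded by some $n$.

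Every $M\in\fl\Pi$ has a triangle $T_1\to T_0\to M$ with $T_0,T_1\in\TT$, and hence an exact sequence $H^0T_0\to M\to H^1T_1$. So $M$ has Loewy length at most $2n$. This is impossible, as $\Pi$ is infinite dimensional.
\end{proof}

So the statement from \cite{ZZ1} quoted in the introduction holds for locally bounded subcategories, but not in general. The corollary also shows that the existence of locally bounded cluster tilting subcategories, proved in \cite{SR} in the countable directed case, fails without directedness.

\subsection{Quivers with potential and Calabi-Yau completions}

Let $(Q,W)$ be a finite quiver with potential. The category $D_{\rm fd}(Q,W)$ of dg modules with finite dimensional total cohomology over its completed Ginzburg dg algebra is 3-Calabi-Yau. The finite dimensional modules over the Jacobian algebra form a length heart, and the extensions of degree one between its simple objects are counted by the arrows of $Q$, see \cite{KY}.

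\begin{corollary}
If $Q$ has no loops, then $D_{\rm fd}(Q,W)$ has a 3-cluster tilting subcategory, for every potential $W$.
\end{corollary}

\begin{proof}
Each simple object $S$ satisfies $\Ext^1(S,S)=0$, and $\Ext^2(S,S)=0$ by duality. So it is spherical, and Theorem~\ref{main} applies.
\end{proof}

Now let $\Lambda$ be a finite dimensional algebra of global dimension at most $d-1$. Let $\theta$ be a cofibrant bimodule resolution of $\RHom_\Lambda(D\Lambda,\Lambda)[d-1]$. Keller's Calabi-Yau completion $\Pi_d(\Lambda)$ is the tensor algebra of $\theta$ over $\Lambda$, and $D_{\rm fd}(\Pi_d(\Lambda))$ is $d$-Calabi-Yau \cite{K3}. Let $D_{\rm nil}(\Pi_d(\Lambda))$ be its thick subcategory generated by the simple $\Lambda$-modules.

\begin{corollary}
The category $D_{\rm nil}(\Pi_d(\Lambda))$ has a $d$-cluster tilting subcategory.
\end{corollary}

\begin{proof}
Write $\Pi=\Pi_d(\Lambda)$. By the bound on the global dimension, $\Pi$ has no cohomology in positive degrees. So the $H^0\Pi$-modules with a finite filtration by simple $\Lambda$-modules form a length heart. It contains $\md\Lambda$ as a subcategory closed under subobjects and quotients. The exact sequence $0\to\theta\otimes_\Lambda\Pi\to\Pi\to\Lambda\to0$ gives a triangle
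\[\RHom_\Pi(\Lambda,\Lambda)\to\Lambda\to\RHom_\Lambda(\theta,\Lambda)\cong D\Lambda[1-d].\]
Hence $\Lambda$ is $d$-rigid, and therefore admissible. Now apply Theorem~\ref{main}.
\end{proof}

\begin{remark}
We do not assume that $H^0\Pi_d(\Lambda)$ is finite dimensional, as one does to obtain Hom-finite generalized cluster categories \cite{A}. For the Beilinson algebra, the corollary concerns the complexes of coherent sheaves on the canonical bundle of $\mathbb P^{d-1}$ which are supported on the zero section. For $d=3$ and the Auslander algebra of $\kk[x]/(x^2)$, one simple module has $\Ext^2(S,S)\neq0$, over $\Lambda$ and hence over $\Pi_3(\Lambda)$. So for $d=3$, unlike $d=2$, the existence of a $d$-cluster tilting subcategory does not force the simple objects to be spherical.
\end{remark}

\subsection{Curves on K3 surfaces}

In the next application, the standard heart is not a length category. Let $Y$ be a projective K3 surface and $Z\subset Y$ a reduced curve. Let $D^b_Z(Y)$ be the 2-Calabi-Yau category of the objects of $D^b(\coh Y)$ which are supported on $Z$.

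\begin{theorem}
The category $D^b_Z(Y)$ has a cluster tilting subcategory if and only if every irreducible component of $Z$ is a smooth rational curve. In this case, its cluster tilting subcategories form a cluster structure.
\end{theorem}

\begin{proof}
Let $Z_0$ be the union of the smooth rational components of $Z$. Let $\RR$ be the set of the spherical objects $\OO_C(n)[i]$, where $C$ is a component of $Z_0$ and $n,i\in\mathbb Z$. Let $E\in D^b_Z(Y)$ have no cohomology in negative degrees. We claim that finitely many $\RR$-steps lead from $E$ to an object $E'$ such that $H^iE'\cong H^iE$ for $i\neq0$ and $H^0E'$ has no non-zero subsheaf supported on $Z_0$. We use two operations, each of which replaces $E$ by the cone of $M\to E$ for a subsheaf $M$ of $H^0E$.

(a) Fix a component $C$ of $Z_0$. Let $M$ be the largest finite length subsheaf of $H^0E$ supported on $C$, and $E_1$ the cone of $M\to E$. Then $\mathcal Hom(\OO_C,H^0E_1)$ is a vector bundle on $C$. So for $n\gg0$, the objects $S_0=\OO_C(n)$ and $S_1=\OO_C(n-1)[1]$ have no non-zero morphisms to $E_1$. Since the normal bundle of $C$ is $\OO_C(-2)$, the spaces $\Ext^i(S_0,S_1)$ and $\Ext^i(S_1,S_0)$ vanish for $i\neq1$. Hence $S_0$ and $S_1$ are the simple objects of a length heart $\HH$ in the triangulated subcategory they generate. This heart contains $\OO_x$ for all $x\in C$, and so it contains $M$. If $M\neq0$, let $S_j^m$ be a non-zero isotypic component of its socle in $\HH$. As $S_j$ is rigid, $\Hom(S_j,M/S_j^m)=0$. The cone of $S_j^m\to E$ lies in $\{M/S_j^m\}\ast\{E_1\}$, so passing to it is an $\RR$-step. By induction on the length of $M$ in $\HH$, finitely many $\RR$-steps lead from $E$ to $E_1$.

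(b) After (a) has been applied for every $C$, suppose that $H^0E$ still has a non-zero subsheaf supported on $Z_0$. Then for some $C$, the subsheaf $\mathcal Hom(\OO_C,H^0E)$ of $H^0E$ is a non-zero vector bundle on $C$. Let $M=\OO_C(n)^m$ be the sum of its line bundle summands of highest degree. Then $M\to E$ is a right $\add\OO_C(n)$-approximation. So passing to its cone is an $\RR$-step.

Operation (b) lowers the degree of the effective class $c_1(H^0E)$ with respect to an ample divisor, and (a) leaves it unchanged. So alternating them proves the claim.

If $Z=Z_0$, then $H^0E'=0$. By induction on the number of non-zero cohomology sheaves, every object is $\RR$-reducible. So Theorem~\ref{thm:cri} and Proposition~\ref{prop:loop} apply.

For the converse, let $E$ be rigid. By Lemma~\ref{lem:muk}, $E'$ and $N=H^0E'$ are rigid. The class $c_1(N)$ is a non-negative combination of components of $Z$ which are not smooth rational curves. These have non-negative self-intersection by the adjunction formula. By Riemann-Roch,
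\[2\dim\End(N)=\chi(N,N)=-c_1(N)^2\leq0,\]
so $N=0$. By the same induction, every rigid object is supported on $Z_0$. If there is a cluster tilting subcategory, then every object is supported on $Z_0$, and $Z=Z_0$.
\end{proof}

\begin{remark}
For $\kk=\mathbb C$, the whole category $D^b(\coh Y)$ is generated as a thick subcategory by line bundles, which are spherical. But it has no countable cluster tilting subcategory, because $K_0(Y)$ is uncountable by Mumford's theorem \cite{Mf}. So in Theorem~\ref{main} it is not enough that spherical objects generate $\CC$ in this sense.
\end{remark}

\subsection{Relationship with cotorsion pairs}

Let $d=2$. Theorem~\ref{thm:eq} shows that the set of cotorsion pairs of $\CC$ contains a copy of itself for each generalized spherical object.

\begin{corollary}
Let $R$ be generalized spherical. Then $(\X,\Y)\mapsto(L_R\X,L_R\Y)$ is a bijection from the cotorsion pairs in $\CC$ whose core contains $R$ to all cotorsion pairs in $\CC$. Those with core $\add R$ correspond to the $t$-structures.
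\end{corollary}

\begin{proof}
By \cite[Theorem~3.5]{ZZ2}, passing to $\CC_R$ is a bijection from the cotorsion pairs in $\CC$ whose core contains $R$ to the cotorsion pairs in $\CC_R$. The $t$-structures are the cotorsion pairs with core $0$ (see \cite[Section~2]{CZZ}). Now apply Theorem~\ref{thm:eq}.
\end{proof}

In the cluster category of type $A_\infty^\infty$, an arc of the infinite strip which cuts off a single marked point is a spherical object. Removing that point leaves an infinite strip again, so the existence of such a bijection is visible in the classification of \cite{CZZ}. The hearts found there are semisimple. By Corollary~\ref{cor:pre}, this is special to that category: the finite length modules over the completed preprojective algebra of any connected non-Dynkin quiver without loops form the heart of a bounded $t$-structure in a 2-Calabi-Yau category with a cluster structure.

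\end{document}
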